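\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\D{\mathbb D}
\newcommand\B{\mathfrak B_\alpha}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\qed{\hfill $\square$}
\renewcommand\Re{\operatorname{Re}}

\title{\bf An explicit composition operator with slowly decaying
approximation numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} \emph{Li, Queff\'elec and Rodr\'iguez-Piazza proved
that no rate of decay is too slow for the approximation numbers of a compact
composition operator on the Hardy space or on a weighted Bergman space
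$\B$. We give an elementary proof, in which the symbol $\varphi$ is defined by
a formula: $1/(1-\varphi)$ is a convex combination of fractional powers of
$1/(1-z)$. One symbol serves for all the spaces $\B$. We also give a short
proof of their theorem that the decay is at most geometric, and is geometric
only when $\|\varphi\|_\infty<1$.}

\section{Introduction}

Let $\D$ be the unit disk and $dA$ the normalized area measure. Throughout,
$\alpha\geq-1$ and $s=\alpha+2\geq1$. The space $\B$ consists of the analytic
functions $f(z)=\sum_{n\geq0}b_nz^n$ on $\D$ for which
\[
\|f\|^2=\sum_{n=0}^\infty\frac{n!\,\Gamma(s)}{\Gamma(n+s)}\,|b_n|^2<\infty .
\]
It is the Hardy space $H^2$ if $\alpha=-1$, and the Bergman space with weight
$(1-|z|^2)^\alpha$ if $\alpha>-1$. One has $\|f\|\leq\|f\|_\infty$, and the
reproducing kernels are
\[
K_w(z)=(1-\overline wz)^{-s},\qquad \|K_w\|^2=(1-|w|^2)^{-s}.
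\]
In polar coordinates, $\int_\D|f'|^2(1-|z|^2)^s\,dA$ is found to be the series
defining $\|f\|^2$ with its $n$-th term multiplied by $sn/(n+s)$. Hence:
\begin{equation}\label{norm}
\frac12\,\|f-f(0)\|^2\leq\int_\D|f'(z)|^2(1-|z|^2)^s\,dA(z)\leq s\,\|f\|^2 .
\end{equation}

A \emph{Schur function} is a non-constant analytic map
$\varphi\colon\D\to\D$. By Littlewood's subordination principle (see
\cite{CM}), the operator $C_\varphi f=f\circ\varphi$ is bounded on $\B$, with
norm $1$ if $\varphi(0)=0$. Its adjoint satisfies
$C_\varphi^*K_z=K_{\varphi(z)}$. For an operator $T$ on a Hilbert space, we
consider the \emph{approximation numbers} and their geometric rate:
\[
a_n(T)=\inf\{\|T-R\|\,;\ \operatorname{rank}R<n\},\qquad
\beta(T)=\liminf_{n\to\infty}\,[a_n(T)]^{1/n}.
\]

Sarason asked whether a compact composition operator on $H^2$ can lie outside
all the Schatten classes. Carroll and Cowen \cite{CC} showed that it can, and
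other examples followed (see \cite{Zhu}, \cite{Jones}). The main theorem of Li,
Queff\'elec and Rodr\'iguez-Piazza (\cite{LQR}, Theorem~4.1) goes much
further: given a non-increasing sequence $(\eps_n)$ of positive numbers tending
to $0$, there is an injective symbol $\varphi$, fixing $0$, such that
$C_\varphi$ is compact on $\B$ and $a_n(C_\varphi)\geq\delta\,\eps_n$ for some
$\delta>0$.

In their proof, which develops that of \cite{CC}, the symbol is defined through
the Riemann map of a domain built from a logarithmically convex majorant of
$(\eps_n)$. It is studied by means of Hayman's estimates for the hyperbolic
metric, the theorems of Carath\'eodory and Julia--Carath\'eodory, interpolating
sequences, and a weighted backward shift. The same authors later removed the
shift in the case of $H^2$, keeping the symbol and its analysis
(\cite{LQR-est}, Remark after Lemma~3.3). Queff\'elec and Seip (\cite{QS},
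Corollary~1.1) gave another construction on $H^2$, with outer functions. It
rests on estimates for conjugate functions and on Carleson's embedding and
interpolation theorems, and it yields in addition a matching upper bound for
slow regular rates. Two-sided estimates for univalent symbols, in terms of
harmonic measure, can be found in \cite{EE}. We shall not seek such upper
bounds.

The purpose of this note is to show that the theorem follows by direct
computation for the symbol given by
\begin{equation}\label{symbol}
\frac1{1-\varphi(z)}=\sum_{k=1}^\infty\frac{t_k-t_{k+1}}{(1-z)^{k/(k+1)}}\,,
\end{equation}
where $1=t_1\geq t_2\geq\cdots$ is \emph{any} positive sequence tending to $0$.
The exponents are less than $1$, and this gives injectivity and compactness.
They are at least $1/2$, so that $\varphi$ sends a very lacunary sequence to a
lacunary one, and the corresponding kernels are almost orthogonal. Finally,
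when $1-z$ is exponentially small in $n$, the terms of index $k\geq n$ are
still comparable to the multiples $(t_k-t_{k+1})/(1-z)$ of $1/(1-z)$, and their
total weight is $t_n$. This gives the lower bound. None of the tools listed
above is needed.

The formula \eqref{symbol} is the new ingredient. Testing $C_\varphi^*$ on a
span of kernels is the method of \cite{LQR}, Proposition~6.3, \cite{LQR-est},
Lemma~3.3, and \cite{QS}, Theorem~3.1. Diagonal dominance of a Gram matrix was
used in \cite{LQR-dir} for the analogous theorem on the Dirichlet space.

Section~\ref{prelim} contains three standard lemmas, with their proofs. In
Section~\ref{lower}, we recover the lower bounds of \cite{LQR} that hold for
every symbol (Theorems~3.1 and~3.4 there). The main theorem is proved in
Section~\ref{slow}, which does not depend on Section~\ref{lower}.

\section{Preliminary lemmas}\label{prelim}

All our lower estimates but one come from the following observation.

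\begin{lemma}\label{test}
Let $\varphi$ be a Schur function, $z_1,\dots,z_n$ distinct points of $\D$, and
$m>0$. If
$\big\|\sum\lambda_jK_{\varphi(z_j)}\big\|\geq m\,\big\|\sum\lambda_jK_{z_j}\big\|$
for all scalars $\lambda_j$, then $a_n(C_\varphi)\geq m$.
\end{lemma}

\noindent{\bf Proof.} The kernels $K_{z_j}$ span a space of dimension $n$. If
$\operatorname{rank}R<n$, this space contains a unit vector $f$ with $R^*f=0$,
and then $\|C_\varphi-R\|\geq\|C_\varphi^*f\|\geq m$. \qed
\medskip

For very lacunary points, the norms in Lemma~\ref{test} are easily computed.

\begin{lemma}\label{gram}
Let $z_1,\dots,z_n\in[0,1)$ satisfy $1-z_{j+1}\leq(1-z_j)/81$. Then, for all
scalars $\lambda_j$:
\[
\frac12\sum|\lambda_j|^2\|K_{z_j}\|^2\leq\Big\|\sum\lambda_jK_{z_j}\Big\|^2
\leq\frac32\sum|\lambda_j|^2\|K_{z_j}\|^2 .
\]
\end{lemma}

\noindent{\bf Proof.} Put $e_j=K_{z_j}/\|K_{z_j}\|$. For $i<j$, we have
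$1-z_iz_j\geq1-z_i$, so that, since $s\geq1$:
\[
0<\langle e_i,e_j\rangle
=\bigg(\frac{\sqrt{(1-z_i^2)(1-z_j^2)}}{1-z_iz_j}\bigg)^{s}
\leq\bigg(2\sqrt{\frac{1-z_j}{1-z_i}}\,\bigg)^{s}\leq\frac2{9^{\,j-i}}\,.
\]
In each row of the Gram matrix of $(e_j)$, the off-diagonal entries thus add up
to at most $4\sum_{k\geq1}9^{-k}=1/2$. Its eigenvalues therefore lie in
$[1/2,3/2]$. \qed
\medskip

The last lemma is the easy half of the classical compactness criterion for
univalent symbols (\cite{MS}; \cite{Shapiro}, Chapter~3), with its usual proof.

\begin{lemma}\label{compact}
Let $\varphi$ be an injective Schur function such that
\[
\frac{1-|z|^2}{1-|\varphi(z)|^2}\longrightarrow0\qquad\text{as }|\varphi(z)|\to1 .
\]
Then $C_\varphi$ is compact on $\B$.
\end{lemma}

\noindent{\bf Proof.} Let $f_m\to0$ weakly, with $\|f_m\|\leq1$. Then $f_m$ and
$f_m'$ tend to $0$ uniformly on compact sets. Given $\eta>0$, choose $r<1$ such
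that $1-|z|^2\leq\eta\,(1-|\varphi(z)|^2)$ whenever $|\varphi(z)|>r$. By
\eqref{norm} and the change of variable $w=\varphi(z)$:
\[
\frac12\,\|f_m\circ\varphi-f_m(\varphi(0))\|^2
\leq\int_{|w|\leq r}|f_m'|^2\,dA+\eta^s\int_\D|f_m'|^2(1-|w|^2)^s\,dA .
\]
Hence $\limsup\|f_m\circ\varphi\|^2\leq2s\,\eta^s$, and $\eta$ is
arbitrary. \qed

\section{Lower bounds}\label{lower}

As in \cite{LQR}, we set
$[\varphi]=\sup_{z\in\D}|\varphi'(z)|\,(1-|z|^2)/(1-|\varphi(z)|^2)$.

\begin{theorem}[Li--Queff\'elec--Rodr\'iguez-Piazza]\label{fast}
Let $\varphi$ be a Schur function and consider $C_\varphi\colon\B\to\B$.

{\rm 1.} If $\varphi(0)=0$ and $\|\varphi\|_\infty>r=\tanh\ell>0$, there is
$c>0$ such that
\[
a_n(C_\varphi)\geq\frac cn\,\exp\Big(-\frac{\pi^2n}{4\ell}\Big),
\qquad n=1,2,\dots
\]

{\rm 2.} One has $\beta(C_\varphi)=1$ if and only if $\|\varphi\|_\infty=1$.

{\rm 3.} One has $\beta(C_\varphi)\geq[\varphi]^2>0$.
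\end{theorem}

\noindent{\bf Proof.} 1. Fix $b\in\D$ with $|\varphi(b)|>r$. By continuity, the
segment $[0,b]$ contains points $z_1,\dots,z_n$ whose images $w_j=\varphi(z_j)$
satisfy $|w_j|=\tanh(j\ell/n)$. Let $\rho(w,w')=|w-w'|/|1-\overline ww'|$. The
identity $1-\rho(w,w')^2=(1-|w|^2)(1-|w'|^2)/|1-\overline ww'|^2$ shows that
\[
\rho(w_i,w_j)\geq\rho(|w_i|,|w_j|)=\tanh(|i-j|\,\ell/n).
\]
Given scalars $\lambda_1,\dots,\lambda_n$, choose $j$ with $|\lambda_j|$
maximal, and let $B$ be the Blaschke product with zeros $w_i$, $i\neq j$. Since
$\log\coth x=2\sum_{k\text{ odd}}\e^{-2kx}/k$ is positive and decreasing for
$x>0$, with integral $\pi^2/8$:
\[
\log\frac1{|B(w_j)|}\leq2\sum_{k=1}^\infty\log\coth\frac{k\ell}n
\leq\frac{2n}\ell\int_0^\infty\log\coth x\,dx=\frac{\pi^2n}{4\ell}\,.
\]
Taking the scalar product with $B$, whose norm is at most $1$, we get
$\|\sum\lambda_iK_{w_i}\|\geq|\lambda_j|\,|B(w_j)|$. On the other hand,
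$\|\sum\lambda_iK_{z_i}\|\leq n\,|\lambda_j|\,\|K_b\|$. Lemma~\ref{test} gives
the result, with $c=1/\|K_b\|$.
\smallskip

2. An automorphism of $\D$ induces an invertible operator, so composing
$\varphi$ with it, on either side, changes neither $\beta(C_\varphi)$ nor the
condition $\|\varphi\|_\infty=1$. We may thus assume that $\varphi(0)=0$. If
$\|\varphi\|_\infty=1$, let $\ell\to\infty$ in~1. If $\|\varphi\|_\infty<1$,
truncating Taylor series gives
$a_{n+1}(C_\varphi)\leq\sum_{k\geq n}\|\varphi\|_\infty^k/\|z^k\|$. As
$1/\|z^k\|$ grows at most polynomially,
$\beta(C_\varphi)\leq\|\varphi\|_\infty<1$.
\smallskip

3. Here we follow \cite{LQR}, with a determinant in place of Weyl's inequality.
Fix $b\in\D$. Composing $\varphi$ with two automorphisms, we obtain $\psi$ with
$\psi(0)=0$ and
$\kappa:=|\psi'(0)|=|\varphi'(b)|\,(1-|b|^2)/(1-|\varphi(b)|^2)\leq1$. The
compression $T$ of $C_\psi$ to the polynomials of degree $<2n$ is a
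contraction, and it is triangular with diagonal entries $\psi'(0)^k$,
$0\leq k<2n$. Therefore
\[
\kappa^{n(2n-1)}=|\det T|=\prod_{k=1}^{2n}a_k(T)\leq[a_n(C_\psi)]^{n+1}.
\]
So $a_n(C_\psi)\geq\kappa^{2n}$ and
$\beta(C_\varphi)=\beta(C_\psi)\geq\kappa^2$. Take the supremum over $b$. \qed
\medskip

\noindent{\bf Remark.} Assertion~1 gives
$\beta(C_\varphi)\geq\e^{-\pi^2/4\ell}$; the proof of Theorem~3.4 of
\cite{LQR}, where $\varphi(0)=0$ is also assumed, gives $\e^{-\pi^2/\ell}$. The
exact value of $\beta(C_\varphi)$ was found in \cite{LQR-rad} in terms of Green
capacity, using theorems of Widom. Points equally spaced in the hyperbolic
metric, and the comparison with an integral, are used in \cite{QS}, Section~3;
the passage from $w$ to $|w|$ is the radial projection of potential theory.

\section{Slow speed}\label{slow}

We now come to the main theorem. The statement is that of \cite{LQR},
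Theorem~4.1, with a symbol that does not depend on $\alpha$.

\begin{theorem}[Li--Queff\'elec--Rodr\'iguez-Piazza]\label{main}
Let $\eps_1\geq\eps_2\geq\cdots$ be positive numbers tending to $0$. There is
an injective Schur function $\varphi$, with $\varphi(0)=0$, such that for every
$\alpha\geq-1$ the operator $C_\varphi\colon\B\to\B$ is compact and satisfies,
for some $\delta=\delta(\alpha)>0$:
\[
a_n(C_\varphi)\geq\delta\,\eps_n,\qquad n=1,2,\dots
\]
\end{theorem}

Taking $\eps_n=1/\log(n+1)$, one recovers the result of \cite{CC}.

\begin{corollary}
Some compact composition operator on $\B$ belongs to none of the Schatten
classes $S_p$, $0<p<\infty$.
\end{corollary}

Theorem~\ref{main} will follow from an explicit estimate.

\begin{proposition}\label{explicit}
Let $1=t_1\geq t_2\geq\cdots$ be positive numbers tending to $0$. Then
\eqref{symbol} defines an injective Schur function $\varphi$ with
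$\varphi(0)=0$. For every $\alpha\geq-1$, the operator $C_\varphi$ is compact
on $\B$, and
\begin{equation}\label{bound}
a_n(C_\varphi)\geq\frac{t_n^{\,s/2}}{81^s\sqrt3}\,,\qquad n=1,2,\dots
\end{equation}
\end{proposition}

\noindent{\bf Proof.} Put $c_k=t_k-t_{k+1}\geq0$ and $\theta_k=k/(k+1)$, so
that $\sum_{k\geq n}c_k=t_n$ and $1/2\leq\theta_k<1$. Using principal branches,
let
\[
F(v)=\sum_{k=1}^\infty c_k\,v^{\theta_k}\quad(\Re v>0),\qquad
g(x)=\frac{F(x)}x=\sum_{k=1}^\infty c_k\,x^{-1/(k+1)}\quad(x>0).
\]
The first series converges locally uniformly, and $F(1)=1$. On $(0,\infty)$,
$F$ increases, while $g$ decreases and tends to $0$ at infinity, by dominated
convergence. The map $z\mapsto v=1/(1-z)$ is a bijection from $\D$ onto the
half-plane $\Re v>1/2$, and \eqref{symbol} reads $\varphi(z)=1-1/F(v)$.
\smallskip

1) \emph{The symbol.} As $\log\cos$ is concave and vanishes at $0$, we have
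$\cos\theta u\geq(\cos u)^\theta$ for $|u|<\pi/2$ and $0<\theta<1$; that is,
$\Re(v^\theta)\geq(\Re v)^\theta$. Hence, for $\Re v>1/2$:
\begin{equation}\label{real}
\Re F(v)\geq F(\Re v)\geq F(1/2)>1/2 .
\end{equation}
So $\varphi$ maps $\D$ into $\D$, and $\varphi(0)=0$. Moreover
$\Re F'(v)=\sum c_k\theta_k\Re(v^{\theta_k-1})>0$. The difference quotient
$(F(v)-F(v'))/(v-v')$ is the mean of $F'$ on the segment $[v',v]$, so it does
not vanish (this is the Noshiro--Warschawski argument). Thus $\varphi$ is
injective.
\smallskip

2) \emph{Compactness.} Let $x=|v|$ and $\gamma=2-1/F(1/2)>0$. We have
$|F(v)|\leq x\,g(x)$ and, by \eqref{real},
\[
2\Re F(v)-1\geq\gamma\Re F(v)\geq\gamma\,g(\Re v)\Re v\geq\gamma\,g(x)\Re v .
\]
Consequently:
\[
1-|\varphi(z)|^2=\frac{2\Re F(v)-1}{|F(v)|^2}\geq\frac{\gamma\Re v}{x^2g(x)}\,,
\qquad\text{whereas}\qquad
1-|z|^2=\frac{2\Re v-1}{x^2}\leq\frac{2\Re v}{x^2}\,.
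\]
The first inequality gives $1-|\varphi(z)|^2\geq\gamma/(2xF(x))$, so that
$|\varphi(z)|\to1$ forces $x\to\infty$. The two together give
\[
\frac{1-|z|^2}{1-|\varphi(z)|^2}\leq\frac2\gamma\,g(x),
\]
which then tends to $0$. By Lemma~\ref{compact}, $C_\varphi$ is compact.
\smallskip

3) \emph{The lower bound.} Let $Q=81^2$ and, for $1\leq j\leq n$:
\[
z_j=1-Q^{-j},\qquad w_j=\varphi(z_j)=1-1/F(Q^j).
\]
For $x\geq1$, we have $1\leq F(x)\leq x$, so $0\leq w_j\leq z_j$. Since
$\theta_k\geq1/2$, we also have $F(Qx)\geq81\,F(x)$, so Lemma~\ref{gram}
applies to $(w_j)$ as well as to $(z_j)$. Next, because $j\leq n$:
\[
\frac{1-z_j^2}{1-w_j^2}\geq\frac{1-z_j}{1-w_j}=g(Q^j)
\geq\sum_{k\geq n}c_k\,Q^{-j/(k+1)}\geq\frac{t_n}Q\,.
\]
This means that $\|K_{w_j}\|^2\geq(t_n/Q)^s\|K_{z_j}\|^2$. Using
Lemma~\ref{gram} twice, we get:
\[
\Big\|\sum\lambda_jK_{w_j}\Big\|^2
\geq\frac12\Big(\frac{t_n}Q\Big)^s\sum|\lambda_j|^2\|K_{z_j}\|^2
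\geq\frac13\Big(\frac{t_n}Q\Big)^s\,\Big\|\sum\lambda_jK_{z_j}\Big\|^2 ,
\]
and Lemma~\ref{test} yields \eqref{bound}. \qed
\medskip

\noindent{\bf Proof of Theorem~\ref{main}.} Apply Proposition~\ref{explicit}
with $t_n=1/\big(1+\log(\eps_1/\eps_n)\big)$. Then
$\eps_n=\eps_1\,\e^{1-1/t_n}$, so $\eps_n/t_n^{s/2}$ is bounded for each $s$,
and \eqref{bound} gives the conclusion. \qed
\medskip

\noindent{\bf Remark.} For a single value of $\alpha$, one can simply take
$t_n=(\eps_n/\eps_1)^{2/s}$, and the constant can then be made almost optimal.
Indeed, let $q\geq9$ and $0<\tau\leq1$. Replace $81$ by $q^2$ in
Lemma~\ref{gram}, whose constants become $1\pm4/(q-1)$, and run the above proof
with $Q=q^4$ and $\theta_k=1-\tau/(k+1)$. One obtains:
\[
a_n(C_\varphi)\geq\sqrt{\frac{q-5}{q+3}}\;q^{-2s\tau}\,\frac{\eps_n}{\eps_1}\,.
\]
Choosing first $q$ large and then $\tau$ small, the factor in front of
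$\eps_n/\eps_1$ is as close to $1$ as desired. It cannot exceed $1$, since
$a_1(C_\varphi)=1$.

\end{document}
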